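\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks*}{Remarks}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gl}{gl}

\begin{document}

\title{Tautological equations in all genera via the invariance condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the cohomology of $\Mbar_{g,n}$, the invariance condition $\fr_1(E)=0$ is shown to characterize the tautological equations of codimension $k$ whenever $g\ge 2$ and $2k<2g+n$. In particular, it derives and proves the equation for $\psi^g$ on $\Mbar_{g,1}$ in every genus. The inequality cannot be relaxed to $2k\le 2g+n$. Lee's second Invariance Conjecture is shown to fail in every genus $g\ge2$, and is completely decided in genus two.
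\end{abstract}

\maketitle

\section{Introduction}

Arcara and Lee \cite{AL} wrote $\psi^3$ on $\Mbar_{3,1}$ as a sum of boundary strata. They found the coefficients from the invariance condition $\fr_1(E)=0$ of \cite{L1,L2}. Since this was only known to be a \emph{necessary} condition, their proof also relies on the Hodge numbers of $\Mbar_{3,1}$, computed by Getzler and Looijenga. We show that the condition is \emph{sufficient}, for this equation and for its analogue in every genus. We then ask how far sufficiency extends.

The argument has two parts.
\begin{enumerate}
\item Hard Lefschetz and the Hodge--Riemann relations reduce sufficiency to a statement about pointed hyperelliptic curves, which we prove directly.
\item Bielliptic curves and cusp forms produce nonzero solutions of $\fr_1(E)=0$. In genus two they occur in the first codimension not covered by (1).
\end{enumerate}

Throughout, $R^k(\Mbar_{g,n})\subset H^{2k}(\Mbar_{g,n},\QQ)$ is the tautological ring in cohomology, and strata may be decorated with $\psi$ and $\kappa$ classes. Put
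\[
 D=3g-3+n,\qquad K^k_{g,n}=\{E\in R^k(\Mbar_{g,n}) : \fr_1(E)=0\}.
\]
The higher operators $\fr_l$ impose no further conditions, by \eqref{e:r} below. So Lee's Invariance Conjecture~2 \cite{L1} asserts that $K^k_{g,n}=0$ for all $k<D$. It holds in genus zero and one. It was checked for $(g,n,k)=(2,1,2)$, $(2,2,2)$, $(2,3,2)$ in \cite{AL2}, and for $(3,1,3)$ in \cite{AL}.

Here is our result.

\begin{theorem*}
Let $g\ge2$ and $0\le k<D$, and put $p=D-k$.

\emph{(a)} If $2k<2g+n$, or if $(n,k)=(0,g)$, then $K^k_{g,n}=0$.

In particular, let $n\ge1$, let $\Psi$ be a monomial of degree $g$ in the $\psi$ classes, and let $\Gamma_1,\dots,\Gamma_N$ be the boundary strata of codimension $g$ without $\kappa$ classes. Then the linear system
\[
 \fr_1\Big(\Psi-\sum_i c_i\Gamma_i\Big)=0
\]
has a solution, and every solution gives a tautological equation $\Psi=\sum_i c_i\Gamma_i$.

\emph{(b)} $K^k_{g,n}\ne0$ in each of the following cases:
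\begin{itemize}
\item[\emph{(b1)}] $n\ge1$ and $p\le g-1$;
\item[\emph{(b2)}] $p$ is odd and $\max(11,\,g-1)\le p\le g-1+n/2$.
\end{itemize}
Taking $g=2$, $n=20,24,28,\dots$ and $p=1+n/2$ gives infinitely many such cases with $2k=2g+n$.

\emph{(c)} For $g=2$, the cases in \emph{(b)} are the only ones with $K^k_{2,n}\neq0$.
\end{theorem*}

\begin{remarks*}
(i) The genus three equation was found independently by Kimura and Liu \cite{KL}, and a genus four equation by Wang \cite{Wa}. The existence of an equation for every $\Psi$ is due to Clader, Janda, Wang and Zakharov \cite{CJWZ}, and also follows from \cite{KLLS}. Some of its coefficients are computed in \cite{JW}. What (a) adds is that invariance determines these equations.

(ii) The closest general result on sufficiency that we know is due to Arbarello and Cornalba \cite[Proposition 2.8]{AC} and rests on Harer's vanishing theorem. It gives $K^k_{g,n}=0$ for $2k\le 2g-3+n$ if $n\ge1$, and for $k<g$ if $n=0$. Part (a) gains one codimension for every $g\geq 2$ and every $n$. That codimension contains the equations of degree $g$ on $\Mbar_{g,1}$ and $\Mbar_{g,2}$. By (b), no further gain is possible for all $(g,n)$ at once.

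(iii) Case (b1) follows easily from Faber's results on $\lambda_g\lambda_{g-1}$ \cite{Fa} and may be known to experts. For $p=11$, case (b2) is essentially contained in the work of Petersen--Tommasi \cite{PT}, Petersen \cite{P2} and Canning \cite{Ca} on the Gorenstein property. The idea of gluing a genus two class and detecting it with a bielliptic cycle is Canning's. The link between bielliptic cycles and cusp forms comes from Graber and Pandharipande \cite{GP}; see also \cite{vZ,A+}. Explicit classes in $R^{a+2}(\Mbar_{2,2a})$ which pair to zero with all tautological classes were recently given in \cite{C+}. Our classes in this group are constructed differently.

(iv) For $p\ge g$, the classes in (b2) pair to zero with all tautological classes, by (F1) and (F2) below. So the conjecture cannot be repaired by also requiring all tautological intersection numbers of $E$ to vanish.

(v) We leave two questions open. We do not prove (a) in the Chow ring. Also, for $g\ge3$ we do not determine the least $k$ with $K^k_{g,n}\neq0$. For $n\ge1$ and $2g+n\ge24$, the Theorem places it in the range $g+n/2\le k<2g+n/2$. Thus the coefficient of $n$ in (a) is optimal in every genus $g\ge2$.
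\end{remarks*}

\section{Strata of $\Mbar_{g,n}$ and the operators $\fr_l$}

Consider the disjoint union of $\Mbar_{g-1,n+2}$ and of the products $\Mbar_{g_1,n_1+1}\times\Mbar_{g_2,n_2+1}$, over all stable splittings of the genus and the markings. Let $\xi$ be the map from this union to $\Mbar_{g,n}$ which glues the two new points $i,j$. Lee defines $\fr_l$ on graphs by cutting edges, reducing genus and splitting vertices. Comparing this with the formula for $\xi^*$ in \cite[Appendix A]{GP} gives the known description (see \cite{FSZ,L2})
\begin{equation}\label{e:r}
 \fr_l(E)=\frac12\sum_{m=0}^{l-1}(-1)^{m+1}\psi_i^{l-1-m}\psi_j^m\;\xi^*E .
\end{equation}
Thus $\fr_1(E)=0$ means that $\xi^*E=0$, and it implies $\fr_l(E)=0$ for all $l$.

A class in $H^m(X)$, with $X$ smooth, is called \emph{pure} if it lies in the lowest weight part $W_mH^m(X)$. We will use the following facts.

\begin{itemize}
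\item[(F1)] (Deligne \cite[3.2.17, 8.2.8]{De}.) The pure classes on an open part of $\Mbar_{g,n}$ are exactly the restrictions of classes on $\Mbar_{g,n}$. A class vanishing on the complement of some boundary divisors is pushed forward from their normalizations. In particular, by the projection formula,
\begin{equation}\label{e:ann}
 E\cdot\theta=0\quad\text{if }E\in K^k_{g,n}\text{ and }\theta|_{\cM_{g,n}}=0 .
\end{equation}
\item[(F2)] Let $g\ge2$ and $n\ge1$. On $\cM_{g,n}$, tautological classes of codimension at least $g$ vanish (Ionel \cite{Io}). Those of codimension $g-1$ are spanned by $\psi_1^{g-1},\dots,\psi_n^{g-1}$ (Buryak--Shadrin--Zvonkine \cite{BSZ}). Moreover, $\psi_1^{g-1}$ is a multiple of the class of the locus $Y\subset \cM_{g,n}$ where the curve is hyperelliptic and $x_1$ is a Weierstrass point (Looijenga \cite{Lo}, pulled back from $\cM_{g,1}$).
\item[(F3)] (Petersen \cite{P1}, \cite[Theorem 3.8]{P2}.) The even cohomology of $\Mbar_{1,n}$ is tautological for all $n$. The even cohomology of $\Mbar_{2,n}$ is tautological for $n<20$.
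\item[(F4)] (Petersen \cite[\S2.3]{P2}.) Let $V_{a,b}$ be the symplectic local system of highest weight $(a,b)$ on $\cM_2^{ct}$. Then $H^2(\cM_2^{ct},V_{a,b})$ has no pure part unless $a=b$ is even.
\end{itemize}

Write $\Alt=\frac1{n!}\sum_{\pi\in S_n}\operatorname{sgn}(\pi)\pi$. The next lemma is a simple case of the length bounds of Faber and Pandharipande \cite{FP}.

\begin{lemma}\label{l:alt}
If $n>k+1$, then $\Alt E=0$ for every $E\in R^k(\Mbar_{g,n})$.
\end{lemma}

\begin{proof}
A decorated graph of codimension $k$ with $e$ edges has at most $e+1$ vertices. It has at least $n-(k-e)>e+1$ legs without a $\psi$ class. Two of these lie on the same vertex, so the graph is fixed by a transposition.
\end{proof}

\begin{lemma}\label{l:add}
If $K^k_{g,n}\ne0$, then $K^{k+1}_{g,n+1}\neq0$. If $K^k_{g,0}\ne0$, then $K^k_{g,1}\ne0$.
\end{lemma}

\begin{proof}
Let $\pi$ forget the last point, and let $0\ne E\in K^k_{g,n}$. The class $\psi_{n+1}\pi^*E$ is nonzero, since it pushes forward to $(2g-2+n)E$. A boundary divisor of $\Mbar_{g,n+1}$ either lies over the boundary of $\Mbar_{g,n}$ or is a section of $\pi$. In the first case $\pi^*E$ pulls back to zero, and in the second case $\psi_{n+1}$ does. For $n=0$ there are no sections, so $\pi^*E\in K^k_{g,1}$.
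\end{proof}

\section{Classes on $\cH_{g,n}$}\label{s:hyp}

Let $\cH\subset\cM_g$ be the hyperelliptic locus and $\cC\to\cH$ its universal curve. Let $\iota$ be the hyperelliptic involution, $\cW\subset\cC$ its fixed locus, and $V$ the local system with fibers $H^1(C,\QQ)$. Let $\cH_{g,n}\subset\cM_{g,n}$ be the complement of the diagonals in the fiber power $\cC^n$.

The coarse spaces of $\cH$ and $\cW$ are $M_{0,2g+2}/S_{2g+2}$ and $M_{0,2g+2}/S_{2g+1}$. They are affine of dimension $2g-1$ and have the rational cohomology of a point. Since $\iota$ acts on $V$ by $-1$,
\begin{equation}\label{e:van}
 H^q(\cH,V^{\otimes r})=0\quad\text{if $r$ is odd or $q>2g-1$.}
\end{equation}

Put $o=[\cW]/(2g+2)\in H^2(\cC)$. It has degree one on the fibers and restricts to zero on $\cW$. Let $\cC_S\to S$ be a base change of $\cC$. Call a class on $\cC_S$ \emph{even} or \emph{odd} according to the sign by which $\iota$ acts on it. The following hold with or without compact supports.
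\begin{itemize}
\item[(O)] An odd class has zero fiber integral and restricts to zero on $\cW_S$.
\item[(E)] An even class with zero fiber integral and zero restriction to $\cW_S$ vanishes.
\end{itemize}
Statement (O) is immediate. For (E), apply Leray--Hirsch to the conic bundle $\cC_S/\iota$. An even class is uniquely $\gamma_0+o\gamma_1$, with $\gamma_0,\gamma_1$ from $S$. Its fiber integral is $\gamma_1$, and its restriction to the finite cover $\cW_S$ of $S$ is $\gamma_0$.

The odd part of the direct image of $\QQ$ under $\cC\to\cH$ is $V[-1]$. So $H^q(\cH,V^{\otimes r})$ is identified with the part of $H^{q+r}(\cC^r)$ which is odd in every variable. We write this identification as
\[
 \beta\longmapsto\beta(x_1,\dots,x_r).
\]
Permuting the variables corresponds to permuting the tensor factors and multiplying by the sign. By the K\"unneth formula, every class on $\cC^n$ is uniquely a sum of terms
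\begin{equation}\label{e:dec}
 \beta(x_I)\prod_{j\in J}o_j,\qquad \beta\in H^*(\cH,V^{\otimes I}),
\end{equation}
with one term for each pair of disjoint subsets $I,J\subset\{1,\dots,n\}$. This decomposition respects weights.

The restriction to $\cH_{g,n}$ of any class $\alpha$ on $\Mbar_{g,n}$ extends to a pure class on $\cC^n$. To see this, push $\alpha$ forward from the space of curves with rational tails to the $n$-th fiber power of the universal curve over $\cM_g$, and then restrict to $\cC^n$.

\begin{lemma}\label{l:hyp}
\emph{(1)} On $\cC^n$ we have $o_i^2=0$, and $o_i\beta(x_I)=0$ for $i\in I$. On $\cH_{g,n}$ we have $o_io_j=0$ for all $i,j$.

\emph{(2)} If $i\notin I$, the restriction of $o_i\beta(x_I)$ to $\cH_{g,n}$ is alternating in the variables indexed by $I\cup\{i\}$.
\end{lemma}

\begin{proof}
(1) The first two identities hold because $o$ and all odd classes restrict to zero on $\cW$. Let $\Delta:\cC\to\cC^2$ be the diagonal. The class $\Delta_*o$ is a multiple of the class of $\{x_1=x_2\in\cW\}$, so it is even in both variables. As $H^*(\cH)=\QQ$, it is a multiple of $o_1o_2$. Integrating over the fibers gives $\Delta_*o=o_1o_2$, and this class vanishes off the diagonal.

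(2) Let $\gamma$ be an odd class on $\cC_S$, where $S$ is a fiber power of $\cC$. We claim that
\[
 \varepsilon=\Delta_*\gamma-\gamma(x_1)\,o_2-o_1\,\gamma(x_2)
\]
vanishes on $\cC_S\times_S\cC_S$. It changes sign under $(\iota,\iota)$. So $\varepsilon=\varepsilon'+\varepsilon''$, where $\varepsilon'$ is odd in $x_1$ and even in $x_2$, and $\varepsilon''$ is even in $x_1$ and odd in $x_2$. By (O), both $\varepsilon$ and $\varepsilon''$ have zero integral along $x_2$ and restrict to zero on $\{x_2\in\cW\}$. By (E), $\varepsilon'=0$. By symmetry, $\varepsilon''=0$.

It follows that on $\cH_{g,n}$ the class $o_i\beta(x_I)$ changes sign under each transposition $(i\,j)$ with $j\in I$. These transpositions generate the symmetric group of $I\cup\{i\}$.
\end{proof}

\section{Solving $\fr_1(E)=0$ for $2k<2g+n$}

We prove part (a). The main step concerns the last codimension in the range.

\begin{lemma}\label{l:key}
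Let $g\ge2$, $2k=2g-1+n$ and $E\in K^k_{g,n}$. Then $\psi_i^{g-1}E=0$ for all $i$.
\end{lemma}

\begin{proof}
Note that $n$ is odd. We may take $i=1$. Let $\alpha\in H^{2g-3+n}(\Mbar_{g,n})$ and put $\theta=\psi_1^{g-1}\alpha$. By Poincar\'e duality it suffices to show that $\int E\theta=0$. By (F2), the restriction of $\theta$ to $\cM_{g,n}$ is a multiple of the push-forward of $\alpha|_Y$.

\emph{Case $n>2g+1$.}
The restriction of $\theta$ is also a multiple of the push-forward of $o_1\alpha$ from $\cH_{g,n}$. Extend $\alpha$ to $\cC^n$ and expand it as in \eqref{e:dec}. By Lemma~\ref{l:hyp}(1), only the terms with $J=\emptyset$ and $1\notin I$ contribute to $o_1\alpha$ on $\cH_{g,n}$. In such a term, $\beta$ has degree $2g-3+n-|I|$. By \eqref{e:van}, it vanishes unless $|I|$ is even and $|I|\ge n-2$. Since $n$ is odd, this forces $I=\{2,\dots,n\}$.

By Lemma~\ref{l:hyp}(2), the restriction of $\theta$ to $\cM_{g,n}$ is therefore alternating under $S_n$. Using \eqref{e:ann}, we get
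\[
 \int E\,\theta=\int E\,\Alt\theta=\int(\Alt E)\,\theta .
\]
The condition $n>2g+1$ is equivalent to $n>k+1$, so $\Alt E=0$ by Lemma~\ref{l:alt}.

\emph{Case $n\le 2g+1$.}
We show that $\alpha|_Y=0$. Let $\widetilde Y$ be the smooth variety parametrizing a squarefree polynomial
\[
 f(s)=s^{2g+1}+c_{2g-1}s^{2g-1}+\dots+c_0
\]
together with distinct points $(s_2,t_2),\dots,(s_n,t_n)$ on the affine curve $t^2=f(s)$. Placing $x_1$ at infinity makes $\widetilde Y\to Y$ a $\mathbb G_m$-torsor. This torsor is pulled back from $\cW$, so its rational Euler class vanishes. Hence $H^*(Y)\to H^*(\widetilde Y)$ is injective.

Stratify $\widetilde Y$ by the set of pairs $\{i,j\}$ with $s_i=s_j$. For such a pair $t_j=-t_i$, and different pairs are disjoint. On a stratum with $r$ pairs there are $n-1-r\le 2g$ distinct values $s_i$. By Vandermonde, the equations $t_i^2=f(s_i)$ can be solved uniquely for the lowest $n-1-r$ coefficients of $f$. So the stratum is isomorphic to an open subset of an affine space. Its codimension is $r\le (n-1)/2$.

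An open subset of an affine space has no pure cohomology in positive degree. The Gysin sequences of the stratification then give $W_mH^m(\widetilde Y)=0$ for $m>n-1$. The pullback of $\alpha$ is pure of degree $2g-3+n>n-1$, so it vanishes. Thus $\theta$ vanishes on $\cM_{g,n}$, and \eqref{e:ann} applies.
\end{proof}

\begin{proof}[Proof of part \emph{(a)}]
By Lemma~\ref{l:add} we may assume $n\ge1$. Let $E\in K^k_{g,n}$ and put $j=D-2k$, so that $j\ge g-2\geq 0$. The class $\kappa_1$ is ample \cite{Co}. Hard Lefschetz and the Hodge--Riemann relations hold for it, since $\Mbar_{g,n}$ is a projective orbifold.

If $j\ge g$, then $\kappa_1^jE=0$ by (F2) and \eqref{e:ann}. Hard Lefschetz gives $E=0$.

Suppose now that $j=g-1$ or $j=g-2$. We claim that
\[
 \kappa_1^{j+1}E=0 .
\]
For $j=g-1$ this again follows from (F2) and \eqref{e:ann}. For $j=g-2$, the same facts express $\kappa_1^{g-1}E$ as a combination of the classes $\psi_i^{g-1}E$, and these vanish by Lemma~\ref{l:key}. So $E$ is a primitive rational class of type $(k,k)$.

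On the other hand, $2k\ge 2g-2+n$ gives $k\ge g$. By (F2), $E$ itself vanishes on $\cM_{g,n}$, and so $E^2=0$ by \eqref{e:ann}. If $E$ were nonzero, the Hodge--Riemann relations would give $(-1)^k\int E^2\kappa_1^j>0$. Hence $E=0$.

Finally, $k=g$ is in the range for every $n\ge1$. So every solution of the linear system in (a) gives an equation. By \cite[Theorem 1]{CJWZ}, $\Psi$ is a combination of boundary strata without $\kappa$ classes. By \eqref{e:r}, its coefficients solve the system.
\end{proof}

\section{Nonzero solutions of $\fr_1(E)=0$}

We prove part (b), starting with (b1). The class $\lambda_g\lambda_{g-1}$ pulls back to zero on every boundary divisor of $\Mbar_{g,1}$, and $\int_{\Mbar_{g,1}}\psi^{g-1}\lambda_g\lambda_{g-1}\ne0$ \cite{Fa}. So for $p\le g-1$ the class $\psi^{g-1-p}\lambda_g\lambda_{g-1}$ is a nonzero solution on $\Mbar_{g,1}$. Lemma~\ref{l:add} adds marked points without changing $p$.

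For (b2), fix an even integer $a\ge10$. We construct a class with twisted coefficients in genus two, turn it into a class on $\Mbar_{2,2a}$, and then glue.

\subsection*{The bielliptic surface}
Let $\cA=\cM_2^{ct}$, which is also the stack of principally polarized abelian surfaces. The local system $V$ extends to $\cA$. Let
\[
 \mu:P=\cM_{1,1}\times\cM_{1,1}\to\cA
\]
be the gluing map. It is an \'etale double cover of the smooth divisor $\cA\setminus\cM_2$, and $\mu_*1=10\lambda_1$.

Let $\cB$ parametrize pairs $(C,\sigma)$, where $C\in\cA$ and $\sigma$ is an involution with both eigenvalues $\pm1$ on $H^0(\omega_C)$. If $C$ is reducible, we require $\sigma$ to exchange its two components. This is an open and closed substack of the inertia stack of $\cA$. So $\cB$ is smooth and $\zeta:\cB\to\cA$ is finite and unramified. The tangent space of $\cB$ is the $\sigma$-invariant plane in $\Sym^2H^1(\mathcal O_C)$.

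At a reducible curve, $\sigma$ exchanges the two tangent directions of $P$. Hence $\zeta$ and $\mu$ are transverse. Their fiber product is $\cM_{1,1}$, mapping to $P$ by the diagonal $d$. The stack $\cB$ is irreducible, because its smooth curves are dense and have the form $t^2=f(s^2)$, with $f$ cubic and $\sigma(s,t)=(-s,t)$.

On $\cB$, the Hodge bundle is the sum of the Hodge bundles of the two elliptic curves $(1\pm\sigma)\operatorname{Jac}(C)$. Therefore
\begin{equation}\label{e:lam}
 \zeta^*\lambda_1=0 .
\end{equation}

\subsection*{Coefficients}
Identify $V\otimes V$ with $\operatorname{End}V$ by the cup product, and give it the form $\la A,A'\ra=\frac14\operatorname{tr}(AA')$. Let $U\subset V\otimes V$ be the rank five local system of traceless self-adjoint endomorphisms. Let
\[
 F\subset\Sym^aU\subset V^{\otimes2a}
\]
consist of the harmonic polynomials of degree $a$ on $U$, with the induced form. By the isogeny $Sp_4\to SO_5$, it is isomorphic to $V_{a,a}$. This local system does not occur in $V^{\otimes(2a-2)}$, so every contraction of two tensor factors kills $F$. On $\cB$, the involution $\sigma$ is a flat unit vector of $U$. Let $e$ be the flat section of $\zeta^*F$ obtained by projecting $\sigma^{\otimes a}$ orthogonally to $F$. Thus $\la\,\cdot\,,e\ra$ is evaluation at $\sigma$.

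On $P$ we have $V=V'\oplus V''$. The endomorphism $\tau=(1,-1)$ is a unit vector of $U$, and $\tau^\perp\cong V'\otimes V''$. A harmonic polynomial is determined by its restriction to $\tau^\perp$ and its normal derivative there, and both can be prescribed freely. Decomposing these two into spherical harmonics gives an orthogonal decomposition
\[
 \mu^*F=\bigoplus_{j=0}^aF_j,\qquad F_j\cong V_j\boxtimes V_j ,
\]
where $V_j$ is the $j$-th symmetric power of the standard local system on $\cM_{1,1}$. For odd $j$, the elements of $F_j$ vanish on $\tau^\perp$. For even $j$, they restrict to the polynomials $\la x,x\ra^{(a-j)/2}h(x)$ with $h$ harmonic of degree $j$.

Along $d$ we have $\sigma\in\tau^\perp$. So the component $e_j$ of $e$ in $d^*F_j$ is nonzero exactly when $j$ is even. Moreover,
\begin{equation}\label{e:pos}
 \la e_j,e_j\ra>0\quad\text{for even } j\le a.
\end{equation}
To see this, complete $\tau,\sigma$ to an orthonormal basis of a fiber of $U\otimes\mathbb C$. The vector $e$ and the subspaces $F_j$ are defined over the real span of this basis, where the form is positive definite.

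\begin{lemma}\label{l:v}
There is a class $v\in H^4_c(\cA,F)$ such that
\begin{enumerate}
\item $v$ comes from $H^4_c(\cM_2,F)$;
\item $v$ maps to zero in $H^4(\cA,F)$;
\item $\int_\cB\la\zeta^*v,e\ra\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z=\zeta_*e\in H^2(\cA,F)$. By transversality, $\mu^*z=\sum_j d_*e_j$. We first lift this class to $H^2_c(P,F)$.

Let $j$ be even, and let $q_j$ be a nonzero flat symmetric form on $V_j$. For suitable constants $b_j$ and $c_j$, the form on $F_j$ is $b_j\,q_j\otimes q_j$, and the functional $\la\,\cdot\,,e_j\ra$ on $d^*F_j=V_j\otimes V_j$ is $c_jq_j$. Then
\[
 \la e_j,e_j\ra=(j+1)\,c_j^2/b_j.
\]
Put $N_j=H^1_c(\cM_{1,1},V_j)$, so that $H^2_c(P,F_j)=N_j\otimes N_j$. By Eichler--Shimura, the alternating form $\omega(x,y)=\int q_j(x,y)$ on $N_j$ has rank $2s_{j+2}$. Here $s_{j+2}$ is the dimension of the space of cusp forms of weight $j+2$ for $SL_2(\mathbb Z)$. Choose $x_r,y_r\in N_j$ lifting a symplectic basis of $N_j/\ker\omega$, with $\omega(x_r,y_r)=1$, and set
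\[
 \eta_j=\frac{c_j}{b_j}\sum_r\,(y_r\boxtimes x_r-x_r\boxtimes y_r).
\]
We have $\int_P\la x\boxtimes y,x'\boxtimes y'\ra=-b_j\,\omega(x,x')\,\omega(y,y')$. It follows that for all $x,y\in N_j$,
\[
 \int_P\la x\boxtimes y,\eta_j\ra=c_j\,\omega(x,y)=\int_P\la x\boxtimes y,d_*e_j\ra .
\]
By Poincar\'e duality, $\eta=\sum_{j\text{ even}}\eta_j$ is a compactly supported lift of $\mu^*z$. Put $v=\mu_*\eta$.

(1) The restriction of $v$ to $\cA\setminus\cM_2$ is divisible by the Chern class of the normal bundle. That class vanishes because $H^2(P,\QQ)=0$.

(2) The image of $v$ in $H^4(\cA,F)$ is $\mu_*\mu^*z=10\lambda_1z$, which vanishes by \eqref{e:lam}.

(3) We compute
\[
 \int_\cB\la\zeta^*v,e\ra=\int_\cA\la v,z\ra=\int_P\la\eta,\mu^*z\ra
 =-\sum_{j\le a,\ j\text{ even}}\frac{2s_{j+2}}{j+1}\la e_j,e_j\ra .
\]
This is negative by \eqref{e:pos}, since $a\ge10$ and $s_{12}=1$.
\end{proof}

\subsection*{The class on $\Mbar_{2,2a}$}
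Let $B_{g,m}\subset\Mbar_{g,2m}$ be the closure of the locus of smooth curves with an involution that has a quotient of genus one and exchanges $x_{2i-1}$ with $x_{2i}$ for every $i$. It has pure codimension $g-1+m$. The locus $B_{2,a}$ is irreducible, since $\cB$ is.

\begin{lemma}\label{l:u}
There is a class $u\in K^{a+2}_{2,2a}$ such that $\int_{B_{2,a}}u\ne0$ and $\psi_iu=0$ for all $i$. Moreover, for $i\ne j$, the class $u$ restricts to zero on the closure of the locus $\{x_i=\iota x_j\}$.
\end{lemma}

\begin{proof}
The involution $\iota$ extends to the universal curve over $\cA$, and the odd part of the direct image of $\QQ$ is still $V[-1]$. So $v$ defines a compactly supported class $v(x_1,\dots,x_{2a})$ on the $2a$-th fiber power of this curve. Extend it by zero to a class $\bar v$ on the fiber power $\overline\cC{}^{2a}$ over $\Mbar_2$. Let $u\in H^{2a+4}(\Mbar_{2,2a})$ be the pullback of $\bar v$.

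By Lemma~\ref{l:v}(2), $u$ vanishes on $\cM_{2,2a}^{ct}$. By (F1), it is pushed forward from the even cohomology of $\Mbar_{1,2a+2}$. So $u$ is tautological, by (F3).

By Lemma~\ref{l:v}(1), $\bar v$ is also the extension by zero of $v_0(x_1,\dots,x_{2a})$ for some $v_0\in H^4_c(\cM_2,F)$. Here $\cM_2=\cH$, so Section~\ref{s:hyp} applies. We check that $\bar v$ restricts to zero on each of the following closed sets.
\begin{itemize}
\item The preimage of the boundary of $\Mbar_2$. This is clear.
\item The closure of $\{x_i\in\cW\}$. This follows from (O).
\item The diagonal $\{x_i=x_j\}$. The restriction of $v_0(x_1,\dots,x_{2a})$ is even in the common variable, and it vanishes when that variable lies in $\cW$. Its fiber integral is given by a contraction of $v_0$, which is zero. So (E) applies.
\item The closure of $\{x_i=\iota x_j\}$. This follows from the previous case, as $v_0(x_1,\dots,x_{2a})$ is odd in $x_j$.
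\end{itemize}
Every boundary divisor of $\Mbar_{2,2a}$ maps into a set of the first or third kind. Hence $u\in K^{a+2}_{2,2a}$. On $\cM_{2,2a}$, the class $\psi_i$ is a multiple of the class of $\{x_i\in\cW\}$, by (F2). The second case and \eqref{e:ann} then give $\psi_iu=0$.

Finally, over $\cA$ the image of $B_{2,a}$ in $\overline\cC{}^{2a}$ is parametrized by the $a$-th fiber power of the universal curve over $\cB$, through the proper map
\[
 (C,\sigma,y_1,\dots,y_a)\longmapsto(C,y_1,\sigma y_1,\dots,y_a,\sigma y_a).
\]
Integrating over $y_1,\dots,y_a$ pairs the coefficients of $v$ with $\sigma^{\otimes a}$. So $\int_{B_{2,a}}u$ is a nonzero multiple of the integral in Lemma~\ref{l:v}(3).
\end{proof}

\begin{proof}[Proof of \emph{(b2)}]
Put $a=p-1$ and $m=p-g+1$. Then $a=g-2+m$ is even and at least $10$, and $0\le 2m\le n$. By Lemma~\ref{l:add} we may assume $n=2m$. Let
\[
 \gl:\Mbar_{2,2a}\to\Mbar_{g,2m}
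\]
glue $x_{2i-1}$ to $x_{2i}$ for each $i>m$, and put $E=\gl_*u$. This class is tautological of codimension $a+g=D-p$.

Each term of $\fr_1(E)$ either cuts one of the $g-2$ new edges or comes from $\fr_1(u)$. The terms of the first kind are push-forwards of the classes $\psi_iu$. So $\fr_1(E)=0$ by Lemma~\ref{l:u}.

To see that $E\neq0$, we intersect it with $B_{g,m}$. Take a point of $\cM_{2,2a}$ whose image $C$ lies in $B_{g,m}$. Then $C$ has an involution $\sigma$ which exchanges the marked points in pairs, and $C/\sigma$ has arithmetic genus one. Lift $\sigma$ to the normalization $\widetilde C$, where it permutes the $2a$ points. There are two possibilities.
\begin{itemize}
\item The lift is $\iota$. As $2a>6$, we have $x_i=\iota x_j$ for some $i\ne j$.
\item $\widetilde C/\sigma$ has genus one. Then the normalization map $\widetilde C/\sigma\to C/\sigma$ is an isomorphism. So $\sigma$ exchanges the two branches of every node, and the point lies in $B_{2,a}$.
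\end{itemize}
Conversely, $\gl(B_{2,a})\subset B_{g,m}$. Indeed, a general glued curve is a double cover of a smooth genus one curve, and it can be smoothed by moving the branch divisor.

Thus $\gl^{-1}(B_{g,m})=B_{2,a}\cup Z$, where $Z$ lies in the union of the boundary and of the closures of the loci $\{x_i=\iota x_j\}$. The locus $B_{2,a}$ is not contained in this union, and it has the expected codimension $p$. By \cite[\S\S7.1, 8.2]{Fu},
\[
 \gl^*[B_{g,m}]=c\,[B_{2,a}]+(\text{a cycle supported on }Z),\qquad c>0 .
\]
By Lemma~\ref{l:u}, the class $u$ integrates to zero on the last cycle. Hence
\[
 \int_{B_{g,m}}E=c\int_{B_{2,a}}u\ne0. \qedhere
\]
\end{proof}

\section{All solutions in $\Mbar_{2,n}$}

It remains to prove (c). Let $0\neq E\in K^k_{2,n}$, and choose $\alpha\in H^{2p}(\Mbar_{2,n})$ with $\int E\alpha\neq0$. By \eqref{e:ann}, $\alpha$ is nonzero on $\cM_{2,n}=\cH_{2,n}$. Since $H^*(\cM_2)=\QQ$, we have $n\ge1$. If $p=1$, we are in case (b1). So assume $p\ge2$.

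Extend $\alpha$ to a pure class on $\cC^n$ and expand it as in \eqref{e:dec}. By Weyl's construction, $V^{\otimes r}$ is a direct sum of local systems of the following form: a copy of $V_{a,b}$ in $a+b$ of the factors, tensored with the symplectic class in pairs of the remaining factors. The symplectic class in factors $i,j$ corresponds to the part of the diagonal which is odd in both variables, namely $[\Delta_{ij}]-o_i-o_j$. On $\cM_{2,n}$ this equals $-o_i-o_j$.

Therefore, on $\cM_{2,n}$, the class $\alpha$ is a sum of terms $\beta(x_I)\,Q$ of degree $2p$. Here $Q$ is a monomial in the $o_j$ with $j\notin I$, and $\beta\in H^q(\cM_2,V_{a,b})$ is pure, with $V_{a,b}\subset V^{\otimes I}$ and $a+b=|I|$. Consider a term which is nonzero on $\cM_{2,n}$.

If $I$ were empty, $Q$ would have degree $p\ge2$ and would vanish by Lemma~\ref{l:hyp}(1). So $I\ne\emptyset$, and hence $q>0$. By \eqref{e:van}, $|I|$ is even and $q\le3$. As the total degree is even, $q=2$. The pure class $\beta$ extends to a pure class on $\cA$, because the next term of the Gysin sequence has higher weights. By (F4), $a=b$ is even.

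Suppose that some $o_j$ divides $Q$. By Lemma~\ref{l:hyp}(2), the term is unchanged when $\beta(x_I)$ is antisymmetrized in its variables. This operation projects the coefficients to $\Sym^{2a}V=V_{2a,0}$, so it kills $\beta$. Hence $Q=1$.

It follows that $p=a+1$ is odd and $2a\le n$. The pure class $\beta(x_I)$ on $\cM_{2,2a}$ comes from $\Mbar_{2,2a}$, by (F1). If $a<10$, it is tautological by (F3), and then it vanishes by (F2). So $11\le p\le 1+n/2$, which is case (b2). This completes the proof of the Theorem. \qed

\end{document}
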